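\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Dl}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Capa}{Cap}

\title[Polar sets of branching random walks]{Polar sets and limit sets of\\
branching random walks on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sets are hit by a transient branching random walk on a
non-elementary hyperbolic group. The steps are symmetric and of finite range,
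and the critical offspring mean is included. We first prove an Ancona inequality
that is uniform over all bounded killing potentials. We then show that the
hitting probability of every Borel subset of the group and its boundary is
comparable to an explicit capacity. For finite variance this means that the trace
is intersection-equivalent to a percolation cluster on any geodesic spanning tree.
Finally we compute the dimension of the limit set inside an arbitrary closed set,
show that two critical walks meet beyond distance $n$ with probability of order
$1/n$, and prove that the limit set is homeomorphic to the boundary of the family tree.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the nonlinear problem
\begin{equation*}\tag{$E_A$}\label{E}
u=\Phi(Pu)\quad\text{in }\Gamma\setminus A,\qquad u=1\quad\text{on }A,
\end{equation*}
where $A$ is a subset of a non-elementary hyperbolic group $\Gamma$. Here $P$ is the
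Markov operator with kernel $p(x,y)=\mu(x^{-1}y)$, where $\mu$ is a symmetric
probability measure whose support is finite and generates $\Gamma$. The nonlinearity is
$$\Phi(s)=1-\Ex(1-s)^N,\qquad 0\le s\le1,$$
where $N$ is a random variable with values in $\{0,1,2,\dots\}$ and mean $m$.

Problem \eqref{E} describes a \emph{branching random walk}. A particle at $x$ has a
number of children distributed as $N$. The children are placed independently according to
$p(x,\cdot)$, and then reproduce independently in the same way. The \emph{trace} $\X$ is the set of all
visited points, and
$$u_A(x):=\Prob_x(\X\cap A\ne\emptyset)$$
solves \eqref{E}. Unless a subscript is shown, the walk starts with one particle at
the identity $e$. We assume throughout that
$$1<m\le m_c:=\|P\|^{-1}_{\ell^2\to\ell^2}.$$
This is the range in which the population can survive and yet visits each point only
finitely often \cite{BP,GM}. The expected number of visits is the Green function
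$$G(x,y)=\sum_{n\ge0}m^np_n(x,y),\qquad G(x):=G(e,x),$$
which is finite also for $m=m_c$ \cite[Section 7]{Woess}. Let $\partial\Gamma$ be the Gromov
boundary and $\overline\Gamma=\Gamma\cup\partial\Gamma$. The \emph{limit set} of the walk is
$\Lambda=\overline\X\cap\partial\Gamma$.

The Hausdorff dimension of $\Lambda$ is well understood. It was computed on homogeneous
trees by Liggett \cite{Liggett} and by Hueter and Lalley \cite{HL}, for branching
Brownian motion in the hyperbolic plane by Lalley and Sellke \cite{LS}, and on free
products in \cite{CGM}. Hyperbolic groups were treated by Sidoravicius, Wang and Xiang
\cite{SWX} for $m<m_c$, and by Dussaule, Wang and Yang \cite{DWY} up to $m=m_c$.

A finer problem is to identify the \emph{polar} sets, that is, the subsets of
$\partial\Gamma$ that $\Lambda$ misses almost surely, and likewise the subsets of
$\Gamma$ that are visited only finitely often. For independent percolation on a tree
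the answer is Lyons' capacity criterion \cite{Lyons}. For superdiffusions in smooth
domains, and for the associated semilinear equations, it is due to Le Gall \cite{LeGall},
Dynkin and Kuznetsov \cite{DK}, and Marcus and V\'eron \cite{MV}; see \cite{GV} for
equations with a Hardy potential and \cite{Zhu,ASS} for critical branching random walk
on $\mathbb Z^d$. These results rest on the cut points of a tree or on Euclidean
structure. To our knowledge no necessary and sufficient condition was available on a
general hyperbolic group. We give one, together with two-sided bounds for the hitting probability.

Fix a word metric $d$ and write $|x|=d(e,x)$. Join each $x\ne e$ to one neighbour $x^-$
with $|x^-|=|x|-1$. The result is a \emph{geodesic spanning tree} $T$, rooted at $e$.
Let $\overline T$ be the compact space of its vertices and infinite rays. The identity of
$\Gamma$ extends to a continuous surjection $\iota:\overline T\to\overline\Gamma$. Write
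$x\le y$ if the path from $e$ to $y$ in $T$ contains $x$, and put
$T_x=\{y\in\overline T:x\le y\}$. For a measure $\nu$ on $\overline T$ and a Borel set
$A\subset\overline\Gamma$ define
\begin{equation}\label{cap}
\En_\beta(\nu)=\sum_{x\in\Gamma}\frac{\nu(T_x)^{1+\beta}}{G(x)^{\beta}},\qquad
\Capa_\beta(A)=\sup_\nu\,\En_\beta(\nu)^{-1/\beta},
\end{equation}
where the supremum is over the probability measures carried by $\iota^{-1}(A)$.
The exponent $\beta\in(0,1]$ is tied to the offspring law by the hypothesis
\begin{equation*}\tag{$H_\beta$}\label{H}
ms-\Phi(s)\asymp s^{1+\beta}\qquad\text{for }0\le s\le1.
\end{equation*}
For $\beta=1$ this says that $N$ has finite variance. For $\beta<1$ it holds if
$\Prob(N>k)\asymp k^{-1-\beta}$. The symbol $\asymp$ stands for two-sided bounds with
positive constants. These may depend on $\Gamma$, $d$, $\mu$ and the law of $N$, but never on $A$.

\begin{theorem}\label{t-main}
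Let $1<m\le m_c$ and assume \eqref{H}. Then for every Borel set $A\subset\overline\Gamma$,
$$\Prob(\overline\X\cap A\ne\emptyset)\asymp\Capa_\beta(A).$$
In particular, $A\subset\partial\Gamma$ is polar if and only if $\Capa_\beta(A)=0$.
\end{theorem}

\begin{remark}
For $A\subset\Gamma$ we obtain the recurrence test
$$\Prob(\X\cap A\text{ is infinite})\asymp\lim_{n\to\infty}\Capa_\beta\big(A\cap\{|x|\ge n\}\big).$$
The theorem also shows that, up to constants, $\Capa_\beta$ does not depend on the choice of $T$.
\end{remark}

For finite variance the result has two further forms. Put
$\pi(x)=\min_{z\le x}G(z)/G(e)$. Retain the edges $\{x^-,x\}$ of $T$ independently with
probabilities $\pi(x)/\pi(x^-)$, and let $\Cl\subset\Gamma$ be the cluster of $e$.
Closures of subsets of $\Gamma$ are taken in $\overline\Gamma$.

\begin{theorem}\label{t-perc}
Let $1<m\le m_c$ and $\Ex N^2<\infty$.

(i) For every Borel set $A\subset\overline\Gamma$ we have
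$\Prob(\overline\X\cap A\ne\emptyset)\asymp\Prob(\overline\Cl\cap A\ne\emptyset)$.

(ii) For every finite nonempty $A\subset\Gamma$,
$$\frac1{\Prob(\X\cap A\ne\emptyset)}\asymp
\min_\nu\sum_{x,y\in A}\nu(x)\nu(y)\sqrt{\frac{G(x,y)}{G(x)G(y)}},$$
where $\nu$ runs over the probability measures on $A$.
\end{theorem}

Part (i) is intersection-equivalence in the sense of Peres \cite{Peres}. It extends the
computation of the dimension of $\Lambda$ to $\Lambda\cap K$, for any closed set
$K\subset\partial\Gamma$. Equip $\partial\Gamma$ with a visual metric comparable to
$\exp(-\eps(\xi|\eta))$, where $(\xi|\eta)$ is the Gromov product, and set
$$s(K)=\sup\Big\{s\ge0:\ \inf_\Pi\sum_{x\in\Pi}G(x)\exp(-\eps s|x|)>0\Big\}.$$
Here $\Pi$ runs over the finite sets of vertices that meet every ray in $\iota^{-1}(K)$.
We use the conventions $\sup\emptyset=0$ and $\dim_H\emptyset=0$.

\begin{theorem}\label{t-dim}
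Let $1<m\le m_c$ and $\Ex N^2<\infty$. For every closed set $K\subset\partial\Gamma$, the
essential supremum of $\dim_H(\Lambda\cap K)$ equals $s(K)$.
\end{theorem}

Next we consider two independent walks. Hutchcroft \cite{Hutchcroft} proved, on every
nonamenable group, that their traces have finite intersection even for $m=m_c$. On a hyperbolic
group we find the order of the tail.

\begin{theorem}\label{t-int}
Let $m=m_c$ and $\Ex N^2<\infty$. If $\X'$ is an independent copy of $\X$, then
$$\Prob\big(\X\cap\X'\cap\{|x|\ge n\}\ne\emptyset\big)\asymp\frac1n\qquad\text{for }n\ge1.$$
\end{theorem}

The last result determines the topology of the limit set. It needs no moment of $N$
beyond the first. Let $\partial\mathbb F$ be the space of infinite lines of descent in
the family tree $\mathbb F$.

\begin{theorem}\label{t-top}
Let $1<m\le m_c$. The limit sets of two independent walks are almost surely disjoint.
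Moreover, almost surely the positions along every line of descent converge in
$\overline\Gamma$, and the resulting map $\partial\mathbb F\to\Lambda$ is a homeomorphism.
In particular, $\Lambda$ is almost surely a Cantor set on the event of survival.
\end{theorem}

In the proofs we regard \eqref{E} as a linear equation with a bounded potential that
depends on $u$, and apply Ancona's inequality to that equation. For semilinear elliptic
equations this device appears in \cite{Marcus,AM} and \cite[Section 5]{BMM}. The main
point here is that the measure which represents $u$ for the linear equation has energy at
most a constant times its mass.

Section \ref{s-green} contains the linear estimates. In Section \ref{s-finite} we bound
the hitting probability of a finite set from above and from below. Section \ref{s-general}
passes to Borel sets and proves Theorems \ref{t-main} and \ref{t-perc}. The remaining
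theorems are proved in Section \ref{s-appl}.

\section{Green functions with a bounded potential}\label{s-green}

\subsection{Notation and known estimates}
Let $(x|y)_w=\frac12\big(d(x,w)+d(y,w)-d(x,y)\big)$ and $(x|y)=(x|y)_e$. By hyperbolicity
we can fix $\delta$ such that
\begin{equation}\label{hyp}
(x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-\delta,\qquad d(w,[x,y])\le(x|y)_w+\delta
\end{equation}
for every geodesic $[x,y]$, and such that the vertices of $[w,x]$ and $[w,y]$ at a common
distance $k\le(x|y)_w$ from $w$ are within $\delta$ of each other. Recall that $(x|y)$
is bounded when $x,y\in\Gamma$ range over two sets with disjoint closures in $\overline\Gamma$.

We use three results of Gou\"ezel \cite{Gouezel}. The first two are proved in Section 2 of that
paper for $m=m_c$, and hence hold for $m\le m_c$. The third is part of its main theorem.
\begin{enumerate}
\item[(G1)] The sums $\sigma_n:=\sum_{|x|=n}G(x)^2$ are bounded. In particular $G$ is bounded.
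\item[(G2)] For every $L>1$ there is $n_0$ with the following property. Let $n\ge n_0$,
and let $x,y,z$ lie in this order on a geodesic, with $d(x,y),d(y,z)\in[n,100n]$. Then the
paths that avoid the ball $B(y,n)$ contribute at most $L^{-n}$ to $G(x,z)$.
\item[(G3)] $p_{2n}(e,e)\asymp m_c^{-2n}n^{-3/2}$ for $n\ge1$.
\end{enumerate}

Put $M=\log(m/\Phi(1))$. By a \emph{potential} we mean a function $V:\Gamma\to[0,M]$. Its
Green function is the kernel of $\sum_{n\ge0}(m\exp(-V)P)^n$, that is
$$G^V(x,y)=\sum_{n\ge0}\ \sum_{x=x_0,\dots,x_n=y}\ \prod_{i=0}^{n-1}m\exp(-V(x_i))\,p(x_i,x_{i+1}).$$
All constants below are independent of $V$. Clearly $G^V\le G$ and $G^V(x,x)\ge1$.
Neighbours in the word metric are joined by a path of bounded length whose weight is bounded
from below. Hence there is $C_0>1$ such that
\begin{equation}\label{harnack}
G^V(x',y')\le C_0^{\,d(x,x')+d(y,y')}G^V(x,y),\qquad G^V(x,y)\ge C_0^{-d(x,y)}.
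\end{equation}
Splitting the paths that pass through $y$ at their first visit there, we also have
\begin{equation}\label{super}
G(x,y)G(y,z)\le G(e)\,G(x,z).
\end{equation}

\subsection{A uniform Ancona inequality}
For $V=0$ the next lemma is due to Ancona \cite{Ancona} when $m<m_c$, and to Gou\"ezel and
Lalley \cite{GL} and Gou\"ezel \cite{Gouezel} when $m=m_c$. We adapt the bisection argument of
\cite{GL,Gouezel}.

\begin{lemma}[\sc Ancona inequality]\label{l-ancona}
For every $D\ge0$ there is $C$ such that, for every potential $V$,
\begin{equation}\label{ancona}
G^V(x,z)\le C\,G^V(x,y)\,G^V(y,z)\qquad\text{whenever }(x|z)_y\le D.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hyp} and \eqref{harnack} we may assume that there is a geodesic $\gamma$ with
$x=\gamma(-a_*)$, $y=\gamma(0)$ and $z=\gamma(b_*)$. Let $B_t=B(\gamma(t),|t|/10)$, balls being closed. For
integers $0\le a\le a_*$ and $0\le b\le b_*$ set
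$$J(a,b)=\max\Big\{\frac{G^V(x',z')}{G^V(x',y)\,G^V(y,z')}:\ x'\in B_{-a},\ z'\in B_b\Big\}.$$
We have to bound $J(a_*,b_*)$.

Suppose that $a\ge b$ and $a\ge a_0$, where $a_0$ is a large constant. Put
$a'=\lceil a/2\rceil$ and $w=\gamma(-a')$, and let $x'\in B_{-a}$, $z'\in B_b$. Then
$$(\gamma(-a)|\gamma(b))_w=0,\qquad (\gamma(-a)|x')_w\ge a-a'-a/10,\qquad (z'|\gamma(b))_w\ge a'.$$
Two applications of \eqref{hyp} give $(x'|z')_w\le2\delta$. Thus a geodesic $[x',z']$
contains a vertex $w'$ with $d(w,w')\le3\delta$. Let $n=\lfloor a/40\rfloor$. For large
$a_0$, both $d(x',w')$ and $d(w',z')$ belong to $[a/3,2a]\subset[n,100n]$, and
$B(w',n)\subset B_{-a'}$.

The paths from $x'$ to $z'$ that avoid $B_{-a'}$ are controlled by (G2), because $V\ge0$.
We split the others at their first entrance into $B_{-a'}$. If $F(v)$ denotes the weight of the
paths from $x'$ stopped at a first entrance at $v$, then
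\begin{align*}
G^V(x',z')&\le L^{-n}+\sum_{v\in B_{-a'}}F(v)\,G^V(v,z')\\
&\le L^{-n}+J(a',b)\,G^V(y,z')\sum_{v\in B_{-a'}}F(v)\,G^V(v,y).
\end{align*}
The last sum is at most $G^V(x',y)$. By \eqref{harnack} we have
$G^V(x',y)G^V(y,z')\ge C_0^{-3a}$. Choosing first $L$ and then $a_0$ large, we obtain
$$J(a,b)\le J(\lceil a/2\rceil,b)+2^{-a}.$$
If $b>a$ and $b\ge a_0$, the same argument with the last visit to $B_{\lceil b/2\rceil}$ gives
$J(a,b)\le J(a,\lceil b/2\rceil)+2^{-b}$.

Start from $(a_*,b_*)$ and iterate until $\max(a,b)<a_0$. Each value of $\max(a,b)$ occurs
at most twice, so the errors add up to at most $2$. The final value of $J$ is bounded by
\eqref{harnack} and the boundedness of $G$.
\end{proof}

Let $x_k$ denote the ancestor of $x$ in $T$ with $|x_k|=k$. For $x,y\in\Gamma$ and
$k=\lfloor(x|y)\rfloor$ we have $d(x_k,y_k)\le\delta$ and $(x|y)_{y_k}\le\delta+1$.
Therefore \eqref{harnack}--\eqref{ancona} yield $G(x,y)\asymp G(x,x_k)G(y_k,y)$ and
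$G(y)\asymp G(y_k)G(y_k,y)$, and similarly for $G(x)$. It follows that
\begin{equation}\label{kernels}
\frac{G(x,y)}{G(y)}\asymp\frac{G(x,x_k)}{G(y_k)},\qquad
\frac{G(x,y)}{G(x)G(y)}\asymp\frac1{G(y_k)^2},\qquad k=\lfloor(x|y)\rfloor.
\end{equation}

\subsection{Decay estimates}
Since \eqref{ancona} is uniform in $V$, it can be used along the whole family $tV$,
$0\le t\le1$. This measures the total effect of the potential.

\begin{lemma}\label{l-kill}
There is $c_0>0$ such that, for every potential $V$ and every $x\in\Gamma$,
$$G^V(e,x)\le G(x)\exp\Big(-c_0\sum_{k<|x|}V(x_k)\Big).$$
\end{lemma}

\begin{proof}
The function $g(t)=G^{tV}(e,x)$ is a convergent sum of exponentials $\exp(-tS)$ with
$S\ge0$ and nonnegative coefficients. So it is continuous on $[0,1]$ and can be
differentiated term by term for $t>0$. This gives
$$-g'(t)\ge\sum_{z\ne x}G^{tV}(e,z)\,V(z)\,G^{tV}(z,x).$$
We keep only the terms $z=x_k$ with $k<|x|$. By \eqref{ancona},
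$-g'(t)\ge c_0\,g(t)\sum_{k<|x|}V(x_k)$. Now integrate over $(0,1)$.
\end{proof}

We also need the exponential decay of $G$ itself, cf.\ \cite{GL}, and include a proof.

\begin{lemma}\label{l-decay}
There is $\kappa>0$ such that $G(x)\le C\exp(-\kappa|x|)$.
\end{lemma}

\begin{proof}
Let $g_n=\max_{|x|=n}G(x)$. By \eqref{ancona}, $g_{n+k}\le C_1g_ng_k$. It is therefore
enough to find one $n\ge1$ with $C_1g_n<1$. Suppose that there is none.

Every orbit of $\Gamma$ in $\overline\Gamma$ is infinite. So for each
$(\xi,\xi',\eta)\in\overline\Gamma^{\,3}$ there is $a\in\Gamma$ with
$a\eta\notin\{\xi,\xi'\}$. By compactness there are a finite set $S\subset\Gamma$ and a
constant $D$ such that, for all $w,w',y\in\Gamma$, some $a\in S$ satisfies $(w|ay)\le D$
and $(w'|ay)\le D$.

Take $x$ with $|x|=n$ and $G(x)\ge1/C_1$, and write $x=x_jb_j$ for $0\le j\le n$. Since $G$
is bounded, \eqref{ancona} shows that $G(x_j)\ge c$ and $G(b_j)\ge c$. Choose $a_j\in S$ with
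$(x_j^{-1}|a_jb_j)\le D$ and $(b_j|a_jb_j)\le D$. The points $\zeta_j=x_ja_jb_j$ satisfy
$$|\zeta_j|=n+O(1),\qquad d(x,\zeta_j)=2(n-j)+O(1),$$
and $G(\zeta_j)\ge c'$ by \eqref{super}. Hence a bounded number of spheres contains at least
$c''n$ points at which $G\ge c'$. For large $n$ this contradicts (G1).
\end{proof}

By \eqref{ancona} and Lemma \ref{l-decay}, $G(x)\le CG(z)\exp(-\kappa d(z,x))$ for $z\le x$.
Together with (G1), this gives for every fixed $t>0$
\begin{equation}\label{sums}
\pi(x)\asymp G(x),\qquad \sum_{z\le x}G(z)^{-t}\asymp G(x)^{-t},\qquad
\sum_{x\in\Gamma}G(x)^{2+t}<\infty.
\end{equation}

\section{Hitting probabilities of finite sets}\label{s-finite}

In this section $A\subset\Gamma$ is finite and nonempty, and $u=u_A$.

\subsection{Linearization}
The function $\Phi$ is concave with $\Phi(0)=0$ and $\Phi'(0)=m$, so that
$\Phi(1)s\le\Phi(s)\le ms$. Since $u>0$, it follows that
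$$V:=\log\frac{m\,Pu}{\Phi(Pu)}$$
is a potential. Put $f=u-\Phi(Pu)$. By \eqref{E}, $f$ is nonnegative and vanishes outside $A$,
and
$$u=m\exp(-V)Pu+f\qquad\text{in }\Gamma.$$
We have $u\le\sum_{y\in A}G(\cdot,y)$, and hence $(mP)^nu\to0$ pointwise. Iterating the
equation, we arrive at
\begin{equation}\label{rep}
u(x)=\sum_{y\in A}G^V(x,y)f(y).
\end{equation}
A first consequence, which needs no hypothesis \eqref{H}, will be used in Section \ref{s-appl}.

\begin{lemma}\label{l-shadow}
For every $D\ge0$ there is $C$ with the following property. If $x,z\in\Gamma$ and
$A'\subset\Gamma$ satisfy $(x|y)_z\le D$ for all $y\in A'$, then $u_{A'}(x)\le CG(x,z)$.
\end{lemma}

\begin{proof}
For finite $A\subset A'$, \eqref{rep} and \eqref{ancona} give
$u(x)\le CG^V(x,z)u(z)\le CG(x,z)$. Let $A$ increase to $A'$.
\end{proof}

\subsection{Construction of a measure of small energy}
Here we assume only one half of \eqref{H}, namely
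\begin{equation}\label{half}
ms-\Phi(s)\ge c\,s^{1+\beta}.
\end{equation}
For $\beta=1$ this is always true. Indeed $(1-s)^k-1+ks$ is nondecreasing in $k$, so
$ms-\Phi(s)\ge\Prob(N\ge2)s^2$, and $\Prob(N\ge2)>0$ because $m>1$.

From $u\ge\Phi(Pu)\ge\Phi(1)Pu$ we get $Pu\ge\Phi(1)P^2u\ge\Phi(1)p_2(e,e)u$, and $p_2(e,e)>0$ by symmetry.
Since $\log t\ge1-1/t$, \eqref{half} implies
\begin{equation}\label{Vlow}
V\ge c\,(Pu)^\beta\ge c'u^\beta.
\end{equation}
Define a measure on $A$ by
$$\nu(y)=G^V(e,y)f(y).$$
By \eqref{rep} its mass is $u(e)$. If $y\in T_x$, then $x$ lies on a geodesic from $e$ to
$y$. Hence \eqref{ancona} and \eqref{rep} give
$$\nu(T_x)\le C\,G^V(e,x)\sum_{y\in A}G^V(x,y)f(y)=C\,G^V(e,x)\,u(x).$$
Fix $y\in A$ and put $S_k=\sum_{i<k}V(y_i)$. We apply the last inequality with $x=y_k$, and use
Lemma \ref{l-kill}, \eqref{Vlow} and $V\le M$. For $0\le k\le|y|$ we find
$$\Big(\frac{\nu(T_{y_k})}{G(y_k)}\Big)^\beta\le C\,V(y_k)\exp(-c_0\beta S_k)
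\le C'\int_{S_k}^{S_{k+1}}\exp(-c_0\beta s)\,ds.$$
The sum of these integrals over $k$ is at most $1/(c_0\beta)$. Consequently
$$\En_\beta(\nu)=\sum_{y\in A}\nu(y)\sum_{x\le y}\Big(\frac{\nu(T_x)}{G(x)}\Big)^\beta\le C\,u(e).$$
The probability measure $\nu/u(e)$ thus has energy at most $Cu(e)^{-\beta}$, which proves
\begin{equation}\label{upper}
u(e)\le C\Capa_\beta(A).
\end{equation}

\subsection{Construction of a lower bound}
Now let $\nu$ be any finite measure on $A$. Put $\lambda(y)=\nu(y)/G(y)$ and
$$h(x)=\sum_{y\in A}G(x,y)\lambda(y),$$
so that $h=\lambda+mPh$ and $h(e)=\nu(A)$. We need an analogue of Wolff's inequality \cite{HW}.

\begin{lemma}[\sc Wolff type inequality]\label{l-wolff}
We have $\sum_{x\in\Gamma}G(x)h(x)^{1+\beta}\le C\,\En_\beta(\nu)$.
\end{lemma}

\begin{proof}
Put $a(w)=\sum_{d(z,w)\le\delta}\nu(T_z)/G(z)$. By \eqref{harnack},
$\sum_wG(w)a(w)^{1+\beta}\le C\En_\beta(\nu)$. Group the points $y\in A$ according to
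the vertex $y_k$ with $k=\lfloor(x|y)\rfloor$. The first relation in \eqref{kernels} gives
$$h(x)\le C\sum_{w\le x}G(w,x)\,a(w).$$
The sum $\sum_{w\le x}G(w,x)^{1/2}$ is bounded by Lemma \ref{l-decay}. So H\"older's
inequality with the weights $G(w,x)^{1/2}$ yields
$$h(x)^{1+\beta}\le C\sum_{w\le x}G(w,x)^{1+\beta/2}a(w)^{1+\beta}.$$
Since $G(x)\le CG(w)G(w,x)$ for $w\le x$, we conclude that
$$\sum_xG(x)h(x)^{1+\beta}\le C\sum_wG(w)a(w)^{1+\beta}\sum_xG(w,x)^{2+\beta/2}.$$
The inner sum does not depend on $w$, and it is finite by \eqref{sums}.
\end{proof}

Assume \eqref{H}. As in the theory of superprocesses \cite{DK}, we bound $u$ from below by a
Laplace functional. Let $Z$ be the sum of $\lambda$ over the positions of all particles of all
generations, and let $v(x)=\Ex_x(1-\exp(-Z))$. Then $v\le u$, because $Z=0$ unless $A$ is
visited, and $v\le h$, because $\Ex_xZ=h(x)$. Conditioning on the first generation, we obtain
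$$v=\big(1-\exp(-\lambda)\big)+\Phi(Pv)-\big(1-\exp(-\lambda)\big)\Phi(Pv).$$
For $\lambda\ge0$ we have $\lambda-\lambda^{1+\beta}\le1-\exp(-\lambda)\le\lambda^\beta$.
Moreover $\lambda\le h$ and $\Phi(Pv)\le mPv\le h$. Hence \eqref{H} gives
$$v\ge\lambda+mPv-Ch^{1+\beta}.$$
We iterate this inequality and use $v\ge0$ and Lemma \ref{l-wolff}. The result is
$$u(e)\ge v(e)\ge h(e)-C\sum_xG(x)h(x)^{1+\beta}\ge\nu(A)-C_2\,\En_\beta(\nu).$$
Take $\nu=t\nu_0$, where $\nu_0$ is a probability measure on $A$ and
$t=(2C_2\En_\beta(\nu_0))^{-1/\beta}$. Then $u(e)\ge t/2$. Together with \eqref{upper}, this
establishes the following.

\begin{proposition}\label{p-finite}
Let $1<m\le m_c$ and let $A\subset\Gamma$ be finite.

(i) For every offspring law with mean $m$ we have $u_A(e)\le C\Capa_1(A)$.

(ii) If \eqref{H} holds, then $u_A(e)\asymp\Capa_\beta(A)$.
\end{proposition}

\section{General sets: proof of Theorems \ref{t-main} and \ref{t-perc}}\label{s-general}

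Fix a metric that induces the topology of $\overline\Gamma$. For a random subset $\mathcal Y$
of $\Gamma$ let $Q(A)=\Prob(\overline{\mathcal Y}\cap A\ne\emptyset)$. This set function is
recovered from its values on finite subsets of $\Gamma$ in three steps.
\begin{enumerate}
\item[(a)] If $U$ is open, then $Q(U)=\sup\{Q(A):A\subset U\cap\Gamma\text{ finite}\}$.
\item[(b)] If $K$ is compact and $U_n$ is its open $1/n$-neighbourhood, then $Q(U_n)\downarrow Q(K)$.
\item[(c)] If $A$ is Borel, then $Q(A)=\sup\{Q(K):K\subset A\text{ compact}\}$.
\end{enumerate}
The first two are immediate. The third, and the measurability of the event in the completed
probability space, follow from Choquet's capacitability theorem, see \cite[Chapter 1]{Molchanov}.

\begin{proof}[Proof of Theorem \ref{t-main}]
Take $\mathcal Y=\X$. Restricting measures to compact sets of almost full mass shows
that $\Capa_\beta$ also has property (c). It is therefore enough to consider a compact set $K$.

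Suppose that $Q(K)>0$. By (a) there are finite sets $A_n\subset U_n\cap\Gamma$ with
$Q(A_n)\ge Q(K)/2$. By Proposition \ref{p-finite}, $A_n$ carries a probability measure $\nu_n$
with $\En_\beta(\nu_n)\le CQ(K)^{-\beta}$. A subsequence converges weakly on $\overline T$, and
its limit $\nu$ is carried by $\iota^{-1}(K)$. The sets $T_x$ are open and closed, so Fatou's
lemma gives $\En_\beta(\nu)\le CQ(K)^{-\beta}$. Thus $Q(K)\le C\Capa_\beta(K)$.

Conversely, let $\nu$ be a probability measure on $\iota^{-1}(K)$. For each $x$ with $|x|=k$,
move the mass of $T_x$ to $x$. The new measure has finite support in $\Gamma$, and its energy is
at most $\En_\beta(\nu)$. Since $\iota$ is uniformly continuous, its support lies in $U_n$ when $k$
is large. Proposition \ref{p-finite} gives $Q(U_n)\ge c\,\En_\beta(\nu)^{-1/\beta}$. Now apply (b).
\end{proof}

We recall Lyons' theorem \cite{Lyons}, see also \cite{BPP}. Consider independent bond percolation on a
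rooted tree, in which $x$ is connected to the root with probability $\varpi(x)>0$. Let $x\wedge y$
be the last common ancestor of $x$ and $y$. For a finite set $A$ of vertices,
\begin{equation}\label{lyons}
\frac1I\le\Prob(\text{the root is connected to }A)\le\frac2I,\qquad
I=\min_\nu\sum_{x,y\in A}\frac{\nu(x)\nu(y)}{\varpi(x\wedge y)},
\end{equation}
where $\nu$ runs over the probability measures on $A$. The theorem is usually stated for the set
of leaves of a finite tree. The general case follows because neither the probability nor $I$
changes when $A$ is replaced by its minimal elements. By \eqref{sums}, for $t=1,2$ and finitely supported $\nu$,
\begin{equation}\label{energies}
\sum_{x,y}\frac{\nu(x)\nu(y)}{\pi(x\wedge y)^t}\asymp\sum_z\frac{\nu(T_z)^2}{G(z)^t}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-perc}]
(i) By \eqref{lyons} and \eqref{energies}, $\Prob(\Cl\cap A\ne\emptyset)\asymp\Capa_1(A)$ for finite
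$A\subset\Gamma$. So the claim holds for these sets by Proposition \ref{p-finite}, and it extends to
Borel sets by (a)--(c).

(ii) We show that the double sum is comparable to $\En_1(\nu)$. By \eqref{kernels} its kernel is
comparable to $1/G(y_k)$, where $k=\lfloor(x|y)\rfloor$. Since $x\wedge y\le y_k$, we have
$1/\pi(x\wedge y)\le C/G(y_k)$. With \eqref{energies} this gives one inequality. For the other,
group the pairs $(x,y)$ according to $(z,z')=(x_k,y_k)$. The double sum is then at most
$$C\sum_{d(z,z')\le\delta}\frac{\nu(T_z)\nu(T_{z'})}{G(z')}\le C'\En_1(\nu),$$
by \eqref{harnack} and the Cauchy--Schwarz inequality.
\end{proof}

If we use part (i) of Proposition \ref{p-finite} in place of part (ii), the same proof shows
that for every offspring law with mean $m$, and every Borel set $A\subset\overline\Gamma$,
\begin{equation}\label{oneside}
\Prob(\overline\X\cap A\ne\emptyset)\le C\,\Prob(\overline\Cl\cap A\ne\emptyset).
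\end{equation}

\begin{example}
Let $K\subset\partial\Gamma$ be closed and nonempty. Let $H_n$ be the sum of $G(x)$ over the vertices
with $|x|=n$ that lie on rays in $\iota^{-1}(K)$. By H\"older's inequality, level $n$ contributes at
least $H_n^{-\beta}$ to the energy of any probability measure on $\iota^{-1}(K)$. So under \eqref{H}, $K$ is polar if
$\sum_nH_n^{-\beta}=\infty$.

For simple random walk on a free group, $G$ is radial. If $K$ is the boundary of a spherically symmetric
subtree, the uniform measure attains these lower bounds, and the test is also necessary. When
$H_n\asymp n^\alpha$, the set $K$ is hit if and only if $\alpha\beta>1$. Thus polarity is not
determined by the dimension of $K$ and the mean $m$.
\end{example}

\section{The limit set and intersections: proof of Theorems \ref{t-dim}--\ref{t-top}}\label{s-appl}

\subsection{Hausdorff dimension}
The lower bound uses the method of intersecting with an independent percolation, which goes back
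to Hawkes \cite{Hawkes}, see also \cite{Peres}.

\begin{proof}[Proof of Theorem \ref{t-dim}]
The set $\iota(T_x)\cap\partial\Gamma$ has diameter at most $C\exp(-\eps|x|)$. If $\Lambda$ meets it,
then by \eqref{hyp} the trace contains a point $y$ with $(e|y)_x\le\delta$. By Lemma \ref{l-shadow} this
has probability at most $CG(x)$. Each admissible $\Pi$ therefore provides a random cover of
$\Lambda\cap K$, for which the sum of the $s$-th powers of the diameters has expectation at most
$C\sum_{x\in\Pi}G(x)\exp(-\eps s|x|)$. For $s>s(K)$ this can be made arbitrarily small. Hence
$\dim_H(\Lambda\cap K)\le s(K)$ almost surely.

Now let $0<s<s'<s(K)$. By the max-flow min-cut theorem \cite[Section 3.1]{LP} there is a
probability measure $\nu$ on $\iota^{-1}(K)$ with $\nu(T_x)\le CG(x)\exp(-\eps s'|x|)$. Let $\Dl$
be the cluster of $e$ in an independent percolation on $T$ with retention probability
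$\exp(-\eps s)$. Then $\Cl\cap\Dl$ is a percolation cluster with
$\varpi(x)=\pi(x)\exp(-\eps s|x|)$, and
$$\sum_x\frac{\nu(T_x)^2}{\varpi(x)}\le C\sum_{n\ge0}\exp(-\eps(s'-s)n)<\infty.$$
Apply \eqref{lyons} to the projection of $\nu$ on level $n$, and let $n\to\infty$. With positive
probability $\Cl\cap\Dl$ contains a ray of the closed set $\iota^{-1}(K)$. Conditionally on $\Dl$, we use
Theorem \ref{t-perc}(i) with $A=K\cap\overline\Dl$ and obtain
\begin{equation}\label{meet}
\Prob(\Lambda\cap K\cap\overline\Dl\ne\emptyset)>0.
\end{equation}

Every point of $\overline\Dl\cap\partial\Gamma$ is the endpoint of a ray in $\Dl$. The rays that end
in a set of diameter at most $r\le1$ pass through a bounded number of vertices of level
$\lfloor\eps^{-1}\log(1/r)\rfloor$. So such a set meets $\overline\Dl$ with probability at most
$Cr^s$. It follows that a fixed set of dimension less than $s$ almost surely misses $\overline\Dl$.
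Since $\Lambda$ and $\Dl$ are independent, \eqref{meet} forces $\dim_H(\Lambda\cap K)\ge s$ with
positive probability.
\end{proof}

\subsection{Intersection of two traces}
Let $\Cl'$ be an independent copy of $\Cl$, and let $q_n$ be the probability that $\Cl\cap\Cl'$ reaches
level $n$. The set $\Cl\cap\Cl'$ is a percolation cluster with $\varpi=\pi^2$. By \eqref{lyons} and \eqref{energies},
\begin{equation}\label{qn}
\frac1{q_n}\asymp\min_\nu\sum_{|x|\le n}\frac{\nu(T_x)^2}{G(x)^2},
\end{equation}
where $\nu$ runs over the probability measures on level $n$. By the Cauchy--Schwarz inequality, level $k$
contributes at least $1/\sigma_k$. Hence (G1) gives
\begin{equation}\label{qupper}
q_n\le C/n\qquad\text{whenever }1<m\le m_c.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-int}]
Apply Theorem \ref{t-perc}(i) twice, conditioning each time on the other random set. This shows
that the probability in question is comparable to $q_n$. In view of \eqref{qupper}, it remains to prove that $q_n\ge c/n$.

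By \eqref{ancona}, $\sigma_{n+k}\le C_3\sigma_n\sigma_k$. If $C_3\sigma_n<1$ for some $n\ge1$, then
$\sum_k\sigma_k<\infty$. But by (G3),
$$\sum_k\sigma_k=\sum_xG(e,x)G(x,e)=\sum_n(n+1)m_c^np_n(e,e)=\infty.$$
Hence $\sigma_n\ge1/C_3$ for all $n\ge1$. Take $\nu(y)=G(y)^2/\sigma_n$ for $|y|=n$. By \eqref{ancona} and (G1),
$$\nu(T_x)\le C\,G(x)^2\,\sigma_{n-|x|}/\sigma_n\le C'G(x)^2.$$
So each level contributes at most $C'$ to the sum in \eqref{qn}, and $q_n\ge c/n$.
\end{proof}

\subsection{Topology of the limit set}

\begin{proof}[Proof of Theorem \ref{t-top}]
We begin with disjointness. For $A\subset\Gamma$ let $A^\delta$ be its $\delta$-neighbourhood in the
word metric. Then
\begin{equation}\label{thick}
\Prob(\Cl\cap A^\delta\ne\emptyset)\le C\,\Prob(\Cl\cap A\ne\emptyset).
\end{equation}
Indeed, the trace of a branching random walk satisfies this inequality, because $u_A\ge c$ on
$A^\delta$ and we may stop at the first generation that visits $A^\delta$. Theorem \ref{t-perc}(i), applied to any
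offspring law with mean $m$ and finite variance, transfers it to $\Cl$.

Let $\Lambda'$ be an independent copy of $\Lambda$. Using \eqref{oneside} twice, we get
$$\Prob(\Lambda\cap\Lambda'\ne\emptyset)\le C\,\Prob\big(\overline\Cl\cap\overline{\Cl'}\cap\partial\Gamma\ne\emptyset\big).$$
On the last event, $\Cl$ and $\Cl'$ contain rays with a common endpoint. Such rays are within
$\delta$ of each other at every level. So $\Cl$ meets $(\Cl'\cap\{|x|=n\})^\delta$ for every $n$. By
\eqref{thick} and \eqref{qupper} this has probability at most $Cq_n\to0$. Thus
$\Lambda\cap\Lambda'=\emptyset$ almost surely. The same is true for independent walks with
arbitrary starting points, since a walk from $e$ visits each point with positive probability.

For a particle $v$, let $F(v)\subset\overline\Gamma$ be the closure of the set of positions of $v$
and its descendants. Put $\Lambda(v)=F(v)\cap\partial\Gamma$. By what we have just proved, almost surely the sets
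$\Lambda(v)$ of each generation form a finite partition of $\Lambda$. For a line of descent
$\omega=(v_n)_{n\ge0}$ put $F(\omega)=\bigcap_nF(v_n)$. This set is compact and nonempty. It is
contained in $\Lambda$, since each point of $\Gamma$ is visited finitely often.

We claim that almost surely every $F(\omega)$ is a single point. Let $U_1,U_2\subset\overline\Gamma$ be
open sets with disjoint closures. There is $D$ such that $(y|y')\le D$ for all
$y\in U_1\cap\Gamma$ and $y'\in U_2\cap\Gamma$. By \eqref{hyp}, for each $x\in\Gamma$ there is
$i\in\{1,2\}$ such that $(x|y)\le D+\delta$ for all $y\in U_i\cap\Gamma$. By Lemma \ref{l-shadow}, a walk
started at $x$ visits both $U_1$ and $U_2$ with probability at most $CG(x,e)$. So the expected number
of particles $v$ of generation $n$ for which $F(v)$ meets both sets is at most
$$C\sum_xm^np_n(e,x)G(x,e)=C\sum_{k\ge n}m^kp_k(e,e).$$
This tends to zero. Hence almost surely no $F(\omega)$ meets both $U_1$ and $U_2$. Letting $U_1,U_2$ run through a
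countable base proves the claim.

Write $F(\omega)=\{\chi(\omega)\}$. The compact sets $F(v_n)$ decrease to $\{\chi(\omega)\}$, so their
diameters tend to zero. Therefore the positions of the $v_n$ converge to $\chi(\omega)$, and
$\chi:\partial\mathbb F\to\Lambda$ is continuous. A point $\xi\in\Lambda$ lies in $\Lambda(v)$ for exactly one
particle $v$ of each generation, and these particles form a line of descent. Hence $\chi$ is
bijective. Since $\partial\mathbb F$ is compact, $\chi$ is a homeomorphism. Finally, the boundary of a
supercritical Galton--Watson tree is almost surely a Cantor set on the event of survival.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ancona} A. Ancona, \emph{Positive harmonic functions and hyperbolicity}, in: Potential
Theory, Surveys and Problems, Lecture Notes in Math. 1344, Springer, 1988.

\bibitem{AM} A. Ancona and M. Marcus, \emph{Positive solutions of a class of semilinear equations with
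absorption and Schr\"odinger equations}, J. Math. Pures Appl. 104 (2015).

\bibitem{ASS} A. Asselah, B. Schapira and P. Sousi, \emph{Local times and capacity for transient
branching random walks}, arXiv:2303.17572.

\bibitem{BMM} C. Bandle, M. Marcus and V. Moroz, \emph{Boundary singularities of solutions of semilinear
elliptic equations in the half-space with a Hardy potential}, Israel J. Math. 222 (2017).

\bibitem{BPP} I. Benjamini, R. Pemantle and Y. Peres, \emph{Martin capacity for Markov chains},
Ann. Probab. 23 (1995).

\bibitem{BP} I. Benjamini and Y. Peres, \emph{Markov chains indexed by trees}, Ann. Probab. 22 (1994).

\bibitem{CGM} E. Candellero, L. Gilch and S. M\"uller, \emph{Branching random walks on free products of
groups}, Proc. Lond. Math. Soc. 104 (2012).

\bibitem{DWY} M. Dussaule, L. Wang and W. Yang, \emph{Branching random walks on relatively hyperbolic
groups}, Ann. Probab. 53 (2025).

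\bibitem{DK} E. B. Dynkin and S. E. Kuznetsov, \emph{Superdiffusions and removable singularities for
quasilinear partial differential equations}, Comm. Pure Appl. Math. 49 (1996).

\bibitem{GM} N. Gantert and S. M\"uller, \emph{The critical branching Markov chain is transient},
Markov Process. Related Fields 12 (2006).

\bibitem{GV} K. T. Gkikas and L. V\'eron, \emph{Boundary singularities of solutions of semilinear elliptic
equations with critical Hardy potentials}, Nonlinear Anal. 121 (2015).

\bibitem{Gouezel} S. Gou\"ezel, \emph{Local limit theorem for symmetric random walks in Gromov-hyperbolic
groups}, J. Amer. Math. Soc. 27 (2014).

\bibitem{GL} S. Gou\"ezel and S. P. Lalley, \emph{Random walks on co-compact Fuchsian groups},
Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{Hawkes} J. Hawkes, \emph{Trees generated by a simple branching process}, J. London Math. Soc. 24 (1981).

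\bibitem{HW} L. I. Hedberg and T. H. Wolff, \emph{Thin sets in nonlinear potential theory},
Ann. Inst. Fourier 33 (1983).

\bibitem{HL} I. Hueter and S. P. Lalley, \emph{Anisotropic branching random walks on homogeneous trees},
Probab. Theory Related Fields 116 (2000).

\bibitem{Hutchcroft} T. Hutchcroft, \emph{Non-intersection of transient branching random walks},
Probab. Theory Related Fields 178 (2020).

\bibitem{LS} S. P. Lalley and T. Sellke, \emph{Hyperbolic branching Brownian motion},
Probab. Theory Related Fields 108 (1997).

\bibitem{LeGall} J.-F. Le Gall, \emph{The Brownian snake and solutions of $\Delta u=u^2$ in a domain},
Probab. Theory Related Fields 102 (1995).

\bibitem{Liggett} T. M. Liggett, \emph{Branching random walks and contact processes on homogeneous trees},
Probab. Theory Related Fields 106 (1996).

\bibitem{Lyons} R. Lyons, \emph{Random walks, capacity and percolation on trees}, Ann. Probab. 20 (1992).

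\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge Univ. Press, 2016.

\bibitem{Marcus} M. Marcus, \emph{Complete classification of the positive solutions of $-\Delta u+u^q=0$},
J. Anal. Math. 117 (2012).

\bibitem{MV} M. Marcus and L. V\'eron, \emph{Capacitary estimates of positive solutions of semilinear elliptic
equations with absorption}, J. Eur. Math. Soc. 6 (2004).

\bibitem{Molchanov} I. Molchanov, \emph{Theory of Random Sets}, Springer, 2005.

\bibitem{Peres} Y. Peres, \emph{Intersection-equivalence of Brownian paths and certain branching processes},
Comm. Math. Phys. 177 (1996).

\bibitem{SWX} V. Sidoravicius, L. Wang and K. Xiang, \emph{Limit set of branching random walks on hyperbolic
groups}, Comm. Pure Appl. Math. 76 (2023).

\bibitem{Woess} W. Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge Univ. Press, 2000.

\bibitem{Zhu} Q. Zhu, \emph{On the critical branching random walk I: branching capacity and visiting
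probability}, arXiv:1611.10324.

\end{thebibliography}

\end{document}
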